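\documentclass{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ee}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Walking to infinity on the primes by inserting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
By work of Hopper and Pollack, a positive proportion of primes cannot be lengthened to another prime by attaching a bounded number of digits at the ends. We prove that primality can be sustained forever if digits may be inserted anywhere. In every base there is an infinite sequence of primes, each obtained from the last by inserting at most $K$ digits. Moreover, the proportion of primes lying on such a sequence tends to $1$ as $K$ grows. This is a bounded-step form of Caldwell's conjecture on deletable primes.
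\end{abstract}

\section{Introduction}

Extending work of Erd\H{o}s \cite{erdos} and Tao \cite{tao}, Hopper and Pollack \cite{HP} proved a result with the following consequence.

\begin{theorem}\label{thm:HP}
Fix a base $b\ge2$ and an integer $K$. For a positive proportion of primes $p$, every other number formed from $p$ by altering at most one digit and attaching at most $K$ digits at either end is composite.
\end{theorem}

Tao also raises the question of insertions at arbitrary places, and he observes that the sieve argument depends on there being only $O(\log p)$ modifications. There are about $(\log p)^K$ ways to insert $K$ digits anywhere, so one expects that primality can usually survive such an operation, and can go on surviving it.

The strongest form of this expectation is due to Caldwell \cite{caldwell}. A prime is \emph{deletable} if its digits can be removed one at a time, leaving a prime at each stage, as in
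\[ 410256793,\ 41256793,\ 4125673,\ 415673,\ 45673,\ 4567,\ 467,\ 67,\ 7. \]
He conjectured that there are infinitely many deletable primes. Reading the list backwards, Miller et al.\ \cite{miller} ask whether one can walk to infinity on the primes by inserting digits anywhere. Theorems on primes in short intervals give such a walk if each step may multiply the number of digits by a constant. We show that it is enough to add a constant.

Call an infinite sequence of primes $p_1,p_2,\dots$ a \emph{$K$-chain} if $p_1$ has at most $K$ digits and each $p_{i+1}$ is obtained from $p_i$ by inserting between $1$ and $K$ digits. No digit is ever changed or removed.

\begin{theorem}\label{thm:main}
Fix a base $b\ge2$ and $\varepsilon>0$. There is an integer $K$ such that, for all sufficiently large $n$, all but a proportion $\varepsilon$ of the $n$-digit primes belong to a $K$-chain.
\end{theorem}

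In particular, we obtain an approximation to Caldwell's conjecture.

\begin{corollary}
In every base there is a $K$ such that a positive proportion of primes can be erased completely by deleting at most $K$ digits at a time, with every intermediate number prime.
\end{corollary}

We have not computed $K$, and the method does not reach $K=1$. There even a single step resembles the twin prime problem.

The proof has two parts. We first show that one bounded step succeeds apart from a small loss. This follows the Linnik--Gallagher treatment of primes and powers of $2$ \cite{gall75}, in which an upper bound sieve is combined with repeated averaging. Bourgain \cite{bour14} used a similar averaging of the primes over digit changes, and our Lemma \ref{lem:low} is close in method to work on primes with prescribed digits \cite{bour15,swaen}. Its deepest input is the following theorem of Gallagher \cite[Theorem 7]{gall70}; see \cite[Lemma 4.3]{MV}.

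\begin{lemma}[Gallagher]\label{lem:gall}
There are absolute constants $c',c''>0$ with the following property. If $\exp(\sqrt{\log X})\le P\le X^{c'}$ and $I\subseteq[1,X]$ is an interval of length $|I|\ge X/P$, then
\[
\Big|\sum_{p\in I}\log p-|I|\Big|+\sum_\chi\Big|\sum_{p\in I}\chi(p)\log p\Big|\ll |I|\exp\Big(-c''\frac{\log X}{\log P}\Big).
\]
Here $\chi$ runs over the primitive characters of conductor in $(1,P]$, with at most one omitted. The omitted character is real, and its conductor tends to infinity with $P$.
\end{lemma}

The main difficulty is that a step of bounded size may lose a fixed proportion of the numbers reached so far, and we must take infinitely many steps. The second part of the proof shows that these losses do not accumulate. We grow a random string one digit at a time, and avoid the losses by changing the order in which the digits arrive. Obstacles that survive a small rearrangement turn out to be much rarer than the original ones, and they are treated by a larger rearrangement. Such multiscale removal of sparse defects goes back at least to G\'acs \cite{gacs}. Our defects are not independent. In place of independence, we use that they remain rare under every weight which is the square of a function of low degree.

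For related work on delicate primes and on appending digits, see \cite{FS}, \cite{FJ}, and \cite{GJRW}.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|_{\mathbb T}$ for the distance from $x$ to the nearest integer. Finite sets carry the uniform probability measure unless another is specified, and $\|\cdot\|$ without a subscript is the $L^2$ norm. If $S$ is a sum of independent indicator variables, then $\Pb(S\ge R)\le2^{-R}$ for $R\ge6\,\E S$; we use this and other forms of Chernoff's bound freely. Throughout, \textbf{constants may depend on $b$}.

\section{Proof of Theorem \ref{thm:main}}

Fix a nonzero digit $a$ and a digit $a'$ coprime to $b$. A \emph{word} is a finite string of digits, possibly empty and possibly beginning with zeros. Let $[w]$ be the integer with expansion $a\,w\,a'$, and call $w$ \emph{prime} if $[w]$ is prime. Every prime exceeding $b$ is $[w]$ for one of finitely many pairs $(a,a')$, so it suffices to work with words. Put $f(w)=\frac{\varphi(b)}{b}\log[w]$ for prime $w$, and $f(w)=0$ otherwise.

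\subsection{Weights of low degree}

The \emph{digital degree} of the character $W(w)=e(\sum_i k_iw_i/b)$ is the number of $k_i\not\equiv0\pmod b$. A function has digital degree at most $d$ if it is a linear combination of characters of digital degree at most $d$.

\begin{lemma}\label{lem:low}
For each $\varepsilon>0$ there is a $\delta>0$ such that, for large $n$, every function $u$ of digital degree at most $\delta n$ on words of length $n$ satisfies $|\E(f-1)u|\le\varepsilon\,\E|u|$.
\end{lemma}

\begin{proof}
We choose small constants $\kappa,\eta,\delta$, in that order. Put
\[ N=b^n,\quad \ell=\lfloor\eta n\rfloor,\quad q_0=b^\ell,\quad Q=2^\ell,\quad H=N/q_0^3. \]
Identify words with integers $x\in[0,N)$. Then $[x]=ab^{n+1}+bx+a'$, and we use this formula to define $f$ on $[0,2N)$.

Let $\mathcal R$ consist of the fractions $\rho \bmod 1$ whose denominator $q$ is coprime to $b$ and at most $Q$, and which have $\|b^i\rho\|_{\mathbb T}\ge1/(2b)$ for at most $\kappa n$ indices $0\le i<n/2$. We count those with $Y\le q<2Y$, where $2\le Y\le Q$. Let $\lambda$ be least with $b^\lambda>4Y^2$, and form $\lfloor n/2\lambda\rfloor$ disjoint blocks of $\lambda$ consecutive indices. For $\rho\in\mathcal R$, at least half of the blocks contain at most $8\kappa\lambda$ of the indices just described. Write $b^i\rho\equiv\theta_i\in[-\frac12,\frac12)$. The integer $b\theta_i-\theta_{i+1}$ has absolute value at most $b$, and it vanishes when $|\theta_i|<1/(2b)$. Its values on a block locate the first $\theta_i$ of that block in an interval of length $b^{-\lambda}$, and so they determine $\rho$. Averaging over the blocks, our count is at most $2\exp(O(\lambda\kappa\log(1/\kappa)))\le2Y^{1/4}$. It is zero if $8\kappa\lambda<1$, since $\theta_i\neq0$. Hence
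\begin{equation}\label{eq:sparse}
\sum_{\rho\in\mathcal R,\ \rho\ne0}q^{-1/3}\to0\quad\text{as }\kappa\to0,\text{ uniformly in }n.
\end{equation}

For $\rho\in\mathcal R$ and $0\le x<N$, let
\[ f_\rho(x)=\frac1H\sum_{0\le k<H}f(x+kq_0)e(-\rho k). \]
This is a sum over the primes in one reduced class modulo $bq_0$ and in an interval of length $bq_0H$. Expand it in characters modulo $bq_0q$, and apply Lemma \ref{lem:gall} with $P=q_0^3$. Gauss sums modulo $q$ have size at most $\sqrt q$, and the omitted character can be bounded trivially. We find that $f_\rho(x)\ll\sqrt q/\varphi(q)\ll q^{-1/3}$. Only finitely many real primitive characters have conductor dividing a power of $b$. So for $\rho=0$ and large $n$ the omitted character does not occur, and $f_0(x)=1+O(e^{-c''/(3\eta)})$. By \eqref{eq:sparse}, we can therefore arrange that $f^*=\sum_{\rho\in\mathcal R}f_\rho$ satisfies $|f^*-1|\le\varepsilon/2$ throughout $[0,N)$.

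Now let $W$ be a character of digital degree $r\le\delta n$. Put
\[ F(\alpha)=\sum_{0\le x<2N}f(x)e(-\alpha x),\quad \widehat W(\alpha)=\sum_{0\le x<N}W(x)e(\alpha x),\quad V(\alpha)=\frac1H\sum_{0\le k<H}e(\alpha k). \]
Then
\begin{equation}\label{eq:circle}
\sum_{0\le x<N}(f-f^*)(x)W(x)=\int_0^1F(\alpha)\Big(1-\sum_{\rho\in\mathcal R}V(q_0\alpha-\rho)\Big)\widehat W(\alpha)\,d\alpha.
\end{equation}
The fractions $\rho$ are $Q^{-2}$-separated. Those other than the nearest to $q_0\alpha$ thus contribute $O(Q^4/H)=O(N^{-1/2})$ to the b racketed factor, and that factor is $O(1)$.

The sum $\widehat W$ factors over the digits. Let $l_0,\dots,l_r$ be the lengths of the runs of digits on which $W$ does not depend. Uniformly in $\theta$,
\[ b^{-l-1}\sum_{j\bmod b^{l+1}}\Big|\sum_{0\le x<b^l}e\big(x(\theta+j)/b^{l+1}\big)\Big|\ll l+1. \]
Removing one run at a time, starting with the lowest, gives
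\[ \int_0^1|\widehat W|\le\prod_{i=0}^rO(l_i+1)\le N^{O(\delta\log(1/\delta))}. \]

Call $\alpha$ \emph{major} if it is within $Q/N$ of a fraction with denominator at most $Q$. Vinogradov's estimate \cite[Theorem 13.6]{IK} bounds $\sum_{p\le X}e(\alpha p)\log p$ by $O((Xq^{-1/2}+X^{4/5}+\sqrt{Xq})\log^4X)$ when $\alpha$ is within $q^{-2}$ of a reduced fraction with denominator $q$. Applied at the points $(\alpha+j)/b$, it gives $F(\alpha)\ll NQ^{-1/4}$ unless $\alpha$ is major.

If $\alpha$ is major, then $q_0\alpha$ is within $q_0Q/N$ of a fraction $\rho$ whose denominator is coprime to $b$ and at most $Q$. If $\rho\in\mathcal R$, the bracketed factor in \eqref{eq:circle} is $O(1/Q)$. Otherwise, taking $\delta<\kappa/2$, there are at least $\kappa n/2$ positions $i$ with $k_i\equiv0$ and $\|b^i\alpha\|_{\mathbb T}\ge1/(3b)$. In that case $|\widehat W(\alpha)|\le N^{1-\kappa'}$, where $\kappa'>0$ depends only on $\kappa$. The major $\alpha$ have measure $O(Q^3/N)$. Taking $\eta$ so small that $Q^4\le N^{\kappa'}$, we conclude that
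\[ \E(f-f^*)W\ll Q^{-1/4}N^{O(\delta\log(1/\delta))}. \]
Finally, $u$ is a combination of $N^{O(\delta\log(1/\delta))}$ such characters, with coefficients of size at most $\E|u|$. The lemma follows once $\delta$ is small.
\end{proof}

\subsection{A single step}

Take $M$ slots in a row. A \emph{configuration} $x$ fills some of the slots with digits, and $|x|$ is the number of filled slots. We write $x\subseteq y$ if $y$ arises from $x$ by filling further slots. Reading the digits in order gives a word, so functions of words are also functions of configurations.

Let $\Omega_n=\{x:|x|=n\}$. For $g$ defined on $\Omega_n$, let $Ug(y)$ be the mean of $g$ over the $x\subseteq y$, where $y\in\Omega_{n+1}$. Let $Dg(y)$ be the mean of $g$ over the $x\supseteq y$, where $y\in\Omega_{n-1}$. The operators $U$ and $D$ are adjoint contractions.

\begin{lemma}\label{lem:sieve}
For each $k\ge2$ there is a $C_k$ with the following property. Let $n$ be large, let $M\ge2^{n/3}$, and regard $f$ as a function on $\Omega_n$. Then each of the events $U^kf>C_k$ and $D^kf>C_k$ has probability $O_k(n^{5-k/4})$.
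\end{lemma}

\begin{proof}
The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} supplies weights $\lambda_d$, supported on $d\le b^{n/(10k)}$ coprime to $b\prod_{s\le2k}(b^s-1)$, such that
\[ \lambda_1=1,\qquad|\lambda_d|\le1,\qquad \nu(w):=\sum_{d\mid[w]}\lambda_d\ge0,\qquad \mu:=\sum_d\frac{\lambda_d}{d}\ll_k\frac1n. \]
We have $f\ll n\nu$ and $\E\nu=\mu+O(b^{-n/2})$. Also $\E\nu^2\ll\sum_{d,d'}1/\mathrm{lcm}(d,d')\ll n^3$.

The mean square of $U^k\nu$ is $\E\,\nu(z)\nu(z')$, where $z$ and $z'$ come from a uniform word of length $n+k$ by deleting independent random $k$-sets $I$ and $I'$ of positions. The same holds for $D^k\nu$, up to an error $O_k(n^3/M)$, with $I$ and $I'$ conditioned to be disjoint.

Outside an event of probability $O_k(n^{-k/4})$, some element of $I$ is more than $\sqrt n+1$ away from $I'$, from the rest of $I$, and from both ends. Fix such $I,I'$. On each run of positions outside $I\cup I'$, the place values in $z$ and $z'$ differ by a constant factor $b^s$ with $|s|\le k$. The two runs beside the isolated element have different values of $s$. We can therefore choose two runs with different $s$, of lengths at least $n/(3k)$ and $\sqrt n$. Let $v_1,v_2$ be the integers that they spell, and fix all other digits.

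Viewed as congruences in $v_1$, the conditions $d\mid[z]$ and $d'\mid[z']$ are compatible for exactly one class of $v_2$ modulo $\gcd(d,d')$, because of our restriction on the support of $\lambda$. They hold together with probability
\[ \Big(\frac1{\gcd(d,d')}+O(b^{-\sqrt n})\Big)\Big(\frac1{\mathrm{lcm}(d,d')}+O(b^{-n/(3k)})\Big). \]
So for these $I,I'$, we have $\E\,\nu(z)\nu(z')=\mu^2+O_k(n^3b^{-\sqrt n})$. It follows that $U^k\nu$ and $D^k\nu$ have variance $O_k(n^{3-k/4})$. Now apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:mix}
There is a constant $m_0$ such that the following holds for large $n$, all $M\ge2^{n/2}$, and all $m\ge m_0$. Let $\alpha\colon\Omega_n\to[0,1]$ and $\beta\colon\Omega_{n+m}\to[0,1]$. Suppose that $\alpha(x)\beta(y)=0$ whenever $x\subseteq z\subseteq y$ for some prime $z$. Then
\[ \langle U^m\alpha,\beta\rangle\le\tfrac1{50}\|\alpha\|\|\beta\|+n^{-12}. \]
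\end{lemma}

\begin{proof}
Replacing $\beta$ by $D^{m-m_0}\beta$, we may assume that $m=m_0$. We will take $m_0=2(r+k)$, choosing first $k$ and then $r$. Let $\delta$ come from Lemma \ref{lem:low} with $\varepsilon=1/100$.

Grade the functions on $\Omega_{n'}$ by their digital degree for each fixed set of filled slots. Both $U$ and $D$ preserve this grading. Let $\Delta$ multiply the part of degree $d$ by $d/n'$. Then $1-\Delta$ rerandomizes the digit in a random filled slot, and Jensen's inequality gives $\|Dg\|^2\le\langle g,(1-\Delta)g\rangle$. So on the parts of degree $d$, the maps $D$ and $U$ between $\Omega_{n'}$ and $\Omega_{n'-1}$ have norm at most $(1-d/n')^{1/2}$.

We need a cutoff in degree that is also controlled in $L^\infty$. With $l$ a large multiple of $\log n$, rounded to an integer, let
\[ L=\sum_{i\le\delta l/4}\binom li\Delta^i(1-\Delta)^{l-i}. \]
Its eigenvalues lie in $[0,1]$. When $n'=n+O(1)$, they are at most $n^{-20}$ in degrees above $\delta n/2$, and at least $1-n^{-20}$ in degrees up to $\delta n/8$. The norm of $L$ on $L^\infty$ is at most $3^l\le n^B$, where $B$ depends only on $\delta$.

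Put $\alpha_1=U^r\alpha$ and $\beta_1=D^r\beta$. By the preceding remarks,
\begin{equation}\label{eq:high}
\|\alpha_1-L\alpha_1\|\le\varepsilon_r\|\alpha\|,\qquad\|\beta_1-L\beta_1\|\le\varepsilon_r\|\beta\|,\qquad\varepsilon_r=2(1-\delta/9)^{r/2}.
\end{equation}
Define $\Lambda(g,g')=\E[f\cdot U^kg\cdot D^kg']$, the mean being over $\Omega_{n+r+k}$. By hypothesis, $\Lambda(\alpha_1,\beta_1)=0$. The inequalities of Cauchy--Schwarz and Jensen give
\[ \Lambda(g,g')^2\le\E[g^2D^kf]\ \E[g'^2U^kf]. \]
Choose $k$ large in terms of $B$. Since $f\ll n$, Lemma \ref{lem:sieve} shows that
\[ |\Lambda(g,g')|\le C_k\|g\|\|g'\|+n^{-20} \]
whenever $g$ and $g'$ are bounded by $2n^B$. Hence $|\Lambda(L\alpha_1,L\beta_1)|\le2C_k\varepsilon_r\|\alpha\|\|\beta\|+2n^{-20}$.

At a cost $O(n^{-19})$, we may discard the parts of $L\alpha_1$ and $L\beta_1$ of degree above $\delta n/2$. Lemma \ref{lem:low}, applied for each set of filled slots, then lets us replace $f$ by $1$ at a cost of at most $\frac1{100}\|\alpha\|\|\beta\|$. Restoring the discarded parts and using \eqref{eq:high} again,
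\[ \langle U^m\alpha,\beta\rangle=\langle U^k\alpha_1,D^k\beta_1\rangle\le\big(\tfrac1{100}+2(C_k+1)\varepsilon_r\big)\|\alpha\|\|\beta\|+O(n^{-19}). \]
It remains only to take $r$ large.
\end{proof}

\subsection{Growing a word at random}

Let $t_0$ and $t_1\ge10t_0$ be large integers, and put $M=2^{t_1}$. Give each slot $i$ a uniform digit and a uniform \emph{arrival time} $\sigma_i\in[0,M]$, all independently. Let $X_t$ be the configuration formed by the slots with $\sigma_i\le t$, so that $\E|X_t|=t$.

Call a set $\Gg$ of words \emph{$K$-closed} if it contains every prime word obtained from one of its members by inserting at most $K$ digits. Let $\dist(w)\in[0,\infty]$ be the least number of insertions that produce $w$ from a member of $\Gg$. Theorem \ref{thm:main} will follow from the next statement, whose point is its uniformity in $t_1$.

\begin{proposition}\label{prop:path}
For each $\varepsilon>0$ there are $K_*$ and $t_*$ such that, if $K\ge K_*$, $t_0\ge t_*$, and $\Gg$ is $K$-closed, then for $i=0,1$,
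\[ \Pb\big(\dist(X_{t_0})\le K/4\ \text{ and }\ \dist(X_{t_1})>K/2\ \big|\ |X_{t_i}|=t_i\big)\le\varepsilon. \]
\end{proposition}

From now on, a function of configurations has \emph{degree} at most $d$ if it is a sum of functions each depending on the states of at most $d$ slots. For $G\ge0$, put
\[ \|G\|_{s,d}=\sup\big\{\E\,G(X_s)h(X_s)^2:\ h\text{ real of degree at most }d,\ \E\,h(X_s)^2=1\big\}, \]
with the value $0$ if $d<0$. This quantity is subadditive in $G$, and increasing in $G$ and $d$.

\begin{lemma}\label{lem:norm}
Let $1\le s<s'\le t_1$ and $0\le G\le1$. Put $\bar G(x)=\E[G(X_{s'})\mid X_s=x]$, and suppose that $\|G\|_{s',d}\le\varepsilon\le1$.
\begin{enumerate}[\upshape(i)]
\item We have $\|\bar G\|_{s,d}\le\varepsilon$.
\item If $G'$ is obtained from $G$ by fixing the states of $r$ slots, then $\|G'\|_{s',d-r}\le\varepsilon$.
\item If $h$ has degree at most $d$, then $\E\Var(h(X_s)\mid X_{s'})\le2d\,\frac{s'-s}{s}\,\E\,h(X_s)^2$.
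\item Suppose $s'\le2s$, $d\le s$, and $\gamma>0$. With $\eta=2\exp(-(s'-s)\gamma^2/(16s^2))$,
\[ \|\bar G^2\|_{s,d-\gamma}\le(\varepsilon+\eta)^2,\qquad\|\bar G^4\|_{s,d-2\gamma}\le(\varepsilon^2+2\eta)^2. \]
\item Fix $0<\kappa<1$. If $s$ is large and $|n-s|\le\sqrt s$, there is an $h$ of degree at most $\kappa s$ with $h\ge1$ on $\Omega_n$ and $\E\,h(X_s)^2\ll_\kappa s^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can generate $X_s$ from $X_{s'}$ by giving each slot an independent bit, equal to $1$ with probability $s/s'$, and emptying the slots whose bit is $0$. For fixed bits, $h(X_s)$ is a function of $X_{s'}$ whose degree is at most that of $h$. This proves (i). For (ii), we may assume that $h$ does not depend on the $r$ slots. Multiply it by the indicator that they are in the given states.

Consider next a single slot. The quadratic form $\E\Var(h(X_s)\mid X_{s'})$ has eigenvalue $0$ on constants. It has eigenvalue $e_0=1-s/s'$ on mean zero functions that vanish at the empty state, and eigenvalue $e_1=e_0/(1-s/M)$ on the centered indicator that the slot is filled. For $M$ slots, products of these eigenfunctions form an orthogonal basis.

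With $X_{s'}$ fixed, expand $h(X_s)=\sum_Ih^I$ orthogonally in the bits, where $h^I$ is a multiple of the product of the centered bits in the set $I$. The form $\sum_Iz^{|I|}\|h^I\|^2$ is the tensor power of the one-slot form $\E h^2-(1-z)\E\Var(h\mid X_{s'})$. It is therefore diagonal in our basis, and each nonconstant factor of a basis function contributes $1-(1-z)e_0$ or $1-(1-z)e_1$ to the eigenvalue. Taking $z=0$ gives (iii).

For (iv), let $\gamma\le d'\le d$. Let $h$ have degree at most $d'-\gamma$, and let $g$ be orthogonal to all functions of degree at most $d'$. With $z=1-\gamma/(2d')$, Cauchy--Schwarz gives
\begin{align*}
|\E(gh\bar G)(X_s)|&\le\sum_I\|g^I\|\|h^I\|\le\Big(\sum_Iz^{|I|}\|g^I\|^2\Big)^{1/2}\Big(\sum_Iz^{-|I|}\|h^I\|^2\Big)^{1/2}\\
&\le\exp\big(-\tfrac12(1-z)e_0d'+\tfrac12(z^{-1}-1)e_1(d'-\gamma)\big)\|g\|\|h\|.
\end{align*}
The exponent is at most $\frac12-e_0\gamma^2/(8d')$. Hence the part of $\bar Gh$ of degree above $d'$ has norm at most $\eta\|h\|$. By (i), the remaining part has norm at most $\varepsilon\|h\|$. Taking $d'=d$ gives the first inequality in (iv). Taking $d'=d-\gamma$ and then $d'=d$ gives the second.

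For (v), let $h_0(x)$ be the mean of $e^{i\theta(|x|-n)}$ over $|\theta|\le\sqrt{\kappa/6}$. Then $h_0=1$ on $\Omega_n$ and $\E h_0^2\ll_\kappa s^{-1/2}$. The $L^2$ mass of $e^{i\theta|x|}$ is distributed among the degrees binomially, with mean at most $\theta^2s$. So the projection $h_1$ of $h_0$ to degree at most $\kappa s$ satisfies $\|h_0-h_1\|^2\le2^{-\kappa s}$. By symmetry $h_1$ is constant on $\Omega_n$, which has probability $\gg s^{-1/2}$. We may take $h=2h_1$.
\end{proof}

Let $\Gg$ be $K$-closed, and let $j$ be a positive integer. We say that the process \emph{stalls at $u$} if
\[ \dist(X_u)\le K/2,\qquad\dist(X_{u+j})>K/4,\qquad|X_{u+j}|-|X_u|\le K/4. \]
No configuration between $X_u$ and $X_{u+j}$ is then prime, since its word would lie in $\Gg$.

\begin{lemma}\label{lem:stall}
There are constants $j$ and $0<c<\frac12$ such that the following holds for all large $u\le t_1-j$, uniformly in $K$, $\Gg$, and $t_1$. There is a set $\Ee_u$ of configurations with $\Pb(X_u\in\Ee_u)\le u^{-10}$ for which the event
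\[ S_u=\{\text{the process stalls at $u$, and }X_u\notin\Ee_u\} \]
satisfies $\|\Pb(S_u\mid X_u)\|_{u,cu}\le\frac18$.
\end{lemma}

\begin{proof}
Write $x=X_u$ and $y=X_{u+j}$, and let $G(x)$ be the conditional probability of stalling at $u$. Let $\psi$ be a sum of squares of functions of degree at most $cu$. We claim that
\begin{equation}\label{eq:dual}
\E[G\min(\psi,1)]\le\tfrac1{16}\E\psi+u^{-11}.
\end{equation}
Put $v=\min(\sqrt\psi,1)$ and $\tilde v(y)=\E[v(x)\mid y]$. Since $v$ is a $1$-Lipschitz function of the vector of functions being squared, Lemma \ref{lem:norm}(iii) gives $\E(v(x)-\tilde v(y))^2\le2cj\,\E\psi$. The left side of \eqref{eq:dual} is therefore at most
\[ \E[v(x)\tilde v(y)1_{\text{stall}}]+\sqrt{2cj}\ \E\psi. \]
Condition on $n=|x|$ and $m=|y|-|x|$. The event $n\notin[u/2,2u]$ has probability exponentially small in $u$. For the other $n$, the event $m<m_0$ has probability at most $50^{-2}$ given $x$, if $j$ is large. By Cauchy--Schwarz it contributes at most $\frac1{50}\E\psi$. For $m_0\le m\le K/4$, apply Lemma \ref{lem:mix} to $\alpha=v1_{\dist\le K/2}$ and $\beta=\tilde v1_{\dist>K/4}$. Averaging over $n$ and $m$, these cases contribute at most $\frac1{50}\E\psi+(u/2)^{-12}$. Choosing $c$ with $\sqrt{2cj}\le\frac1{50}$ proves \eqref{eq:dual}.

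Now consider
\[ \Phi(g,\psi)=\E\big[g+(G-g-\tfrac1{16})\psi\big], \]
where $g$ ranges over the compact convex set $0\le g\le G$. By \eqref{eq:dual}, $\min_g\Phi\le u^{-11}$ for every $\psi$. As $\Phi$ is affine in each variable, the minimax theorem \cite{sion} gives one $g$ with $\Phi(g,\psi)\le u^{-11}$ for every $\psi$. Taking $\psi=0$ shows that $\E g\le u^{-11}$. Scaling $\psi$ shows that $\|G-g\|_{u,cu}\le\frac1{16}$. Put $\Ee_u=\{g>\frac1{16}\}$.
\end{proof}

\subsection{Rerouting}

In this section we prove Proposition \ref{prop:path}. Let $\ell$ be large in terms of $\varepsilon$, and put
\[ \tau_0=\ell^4,\qquad\tau_{k+1}=\tau_k^3,\qquad R_k=\tau_k^6. \]
Assume that $K\ge200\tau_0$ and $t_0\ge R_0$. Let $F$ be the event that $\dist(X_{t_0})\le K/4$ and $\dist(X_{t_1})>K/2$.

Let $t$ run over the integers in $[t_0+2\tau_0,t_1]$. We define two families of obstacles.
\begin{itemize}
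\item $A_{0,t}$ is the event that either more than $K/4$ digits arrive in $(t-2\tau_0,t]$, or $S_{u_i}$ occurs for all $0\le i<\ell$, where $u_i=t-2\tau_0+i\ell^3$.
\item $B_{0,t}$ is the event that $X_u\in\Ee_u$ for some integer $u\in[t-2\tau_0,t-\tau_0]$.
\end{itemize}
If $F$ occurs, then one of these obstacles occurs. To see this, suppose otherwise, and let $t>t_0$ be the first integer with $\dist(X_t)>K/2$. Each arrival increases $\dist$ by at most $1$. Hence $t>t_0+2\tau_0$, and $K/4<\dist(X_u)\le K/2$ for all integers $u\in[t-2\tau_0,t)$. The process thus stalls at every $u_i$, so that $A_{0,t}$ or $B_{0,t}$ occurs.

We now perturb the arrival times on larger and larger scales. Let $\sigma_i^{(0)}=\sigma_i$ and $Z_k=[t_0+R_k,t_1-R_k]$. If $\sigma_i^{(k)}\in Z_k$, form $\sigma_i^{(k+1)}$ by adding an independent uniform element of $[-\tau_{k+1},\tau_{k+1}]$. Otherwise put $\sigma_i^{(k+1)}=\sigma_i^{(k)}$. Let $\omega_k$ denote the digits together with the times $\sigma_i^{(k)}$, and let $X^{(k)}_s$ be the corresponding configurations. Three facts are immediate.
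\begin{itemize}
\item The configurations at times $t_0$ and $t_1$ do not depend on $k$. So $F$ is determined by any one $\omega_k$.
\item By induction, $\Pb(\sigma_i^{(k+1)}\le s)=s/M$ whenever $[s-\tau_{k+1},s+\tau_{k+1}]\subseteq Z_k$.
\item Given $\omega_{k+1}$, the times $\sigma_i^{(k)}$ are independent, and each lies within $\tau_{k+1}$ of $\sigma_i^{(k+1)}$. It is uniform on that interval if the interval lies in $Z_k$. We fix such a version of the conditional law for every value of $\omega_{k+1}$.
\end{itemize}
Define
\[ A_{k+1,t}=\Big\{\Pb(A_{k,t}\mid\omega_{k+1})\ge\frac1{100\tau_{k+1}}\Big\}, \]
and define $B_{k+1,t}$ from $B_{k,t}$ in the same way. By induction, $A_{k,t}$ and $B_{k,t}$ are determined by $X^{(k)}_{t-2\tau_k}$ together with the slots, digits, and times of the arrivals of $\omega_k$ in the \emph{window} $(t-2\tau_k,t+2\tau_k]$.

The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} says that finitely many events of probability at most $\theta$ are all avoided with positive probability, provided that each is independent of the collection of all but $r$ of the others and $e\theta(r+1)\le1$. Given $\omega_{k+1}$, an obstacle of level $k$ shares variables with fewer than $16\tau_{k+1}$ obstacles of that level. So if no obstacle of level $k+1$ occurs, there is a positive conditional probability that none of level $k$ does. By induction, for every $k$, almost surely
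\begin{equation}\label{eq:cover}
F\subseteq\bigcup_t(A_{k,t}\cup B_{k,t}).
\end{equation}

Let $k(t)$ be the least $k$ with $\min(t-t_0,t_1-t)<2R_k$. We next show that the obstacles $A_{k,t}$ become rapidly rarer up to level $k(t)$. For the induction we must allow a few arrivals to be dictated in advance. A \emph{prescription} $\pi$ assigns a digit and an arrival time to each slot in a set $J$. For an event $A$, let $A^\pi$ be the event that $A$ holds after the data in $J$ have been overwritten by $\pi$. Put $c_0=3c/4$ and $c_{k+1}=c_k-3\tau_k^{-1/4}$, so that $c_k\ge c/2$ for all $k$.

\begin{lemma}\label{lem:rare}
Let $k\le k(t)$. Let $\pi$ be a prescription on $J$ with at most $160$ times in the window of $A_{k,t}$. Then
\[ \big\|\Pb(A_{k,t}^\pi\mid X^{(k)}_{t-2\tau_k})\big\|_{t-2\tau_k,\ c_kt-|J|}\le\tau_k^{-20}. \]
\end{lemma}

\begin{proof}
We may assume that $|J|\le t$. We begin with $k=0$. Given any $X_{u_0}$, the probability of more than $K/4$ arrivals is at most $2^{-\tau_0}$. To handle the other part of $A_{0,t}$, let $G_i$ be the probability, given $X_{u_i}$, that $S^\pi_{u_l}$ occurs for all $i\le l<\ell$. Put
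\[ \gamma=t\ell^{-5/4},\qquad d_i=0.9ct-|J|-(\ell-i)\gamma,\qquad n_i=\|G_i\|_{u_i,d_i}\qquad(0\le i\le\ell). \]
Then $n_\ell\le1$, and $n_i\le n_{i+1}$ by Lemma \ref{lem:norm}(i).

For all but $160$ indices $i$, no prescribed time lies in $(u_i,u_i+j]$. For such $i$, the prescription only holds the slots of $J$ in fixed states during that interval. They would remain in those states anyway with probability at least $\frac12$. So Lemmas \ref{lem:stall} and \ref{lem:norm}(ii) give $\|\Pb(S^\pi_{u_i}\mid X_{u_i})\|_{u_i,d_i}\le\frac14$. Let $\bar G=\E[G_{i+1}\mid X_{u_i+j}]$, and let $h=h(X_{u_i})$ have degree at most $d_i$. By Cauchy--Schwarz and Lemma \ref{lem:norm}(i) and (iv),
\[ \E[h^2G_i]=\E[h^21_{S^\pi_{u_i}}\bar G]\le\tfrac12\|h\|\,\|h\bar G\|\le\tfrac12\big(n_{i+1}+2e^{-\sqrt\ell/32}\big)\|h\|^2. \]
Hence $n_0\le2^{160-\ell}+2e^{-\sqrt\ell/32}$. Since $d_0\ge c_0t-|J|$, this settles the case $k=0$.

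Now suppose that the lemma holds for some $k<k(t)$. Write
\[ \tau=\tau_k,\quad T=\tau^3,\quad A=A_{k,t},\quad s=t-3\tau,\quad I=(s,t+2\tau]. \]
Let $\pi$ be a permitted prescription on $J$ at level $k+1$. Let $h=h(X^{(k+1)}_{t-2T})$ have degree at most $d=c_{k+1}t-|J|$.

Given $\omega_{k+1}$, overwritten by $\pi$, and given $X_s^{(k)}$ outside $J$, draw four independent copies of $\omega_k$. Let $\Psi(x)$ be the probability that all four lie in $A$, conditioned only on $X^{(k)}_s=x$. Given $x$, the configuration $X_{t-2T}^{(k+1)}$ is a random thinning of $x$, as in Lemma \ref{lem:norm}, and it is independent of the arrivals after time $s$. Markov's inequality for fourth powers, Jensen's inequality, and Lemma \ref{lem:norm}(i) therefore give
\begin{equation}\label{eq:four}
\E[h^21_{A^\pi_{k+1,t}}]\le(100T)^4\,\E[h^2\Psi(X_s^{(k)})]\le(100T)^4\,\|\Psi\|_{s,d}\,\|h\|^2.
\end{equation}

We show that the four copies are nearly independent given $x$ alone. Call a slot \emph{free} if it is empty in $x$ and not in $J$. Call it \emph{active} in a copy if it arrives during $I$ in that copy. Given $x$, different slots behave independently. A free slot is active in a given copy with probability $p_1=5\tau/(M-s)$. To find the probability $p_2$ that it is active in two given copies, write its time at level $k+1$ as $s-T+v$. This gives
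\[ p_2\le\frac1{M-s}\int_0^{2T+5\tau}\frac{\min(v,5\tau)^2}{2T\min(v,2T)}\,dv\ll\frac{\log\tau}{\tau M}. \]

Call a slot \emph{special} if it is free and active in two or more copies, or if it lies in $J$ and is active in some copy. At most $160$ slots of $J$ can be active, each with probability $O(\tau/T)$. The expected number of special slots is thus at most $\tau^{-1/2}$. Outside an event of probability at most $\tau^{-80}$, there are at most $160$ special slots and at most $\tau^2$ active ones.

Compare the behavior of a free slot during $I$ with what it would be in four fully independent copies. The outcome that it is active in no copy has probability at most $1-4p_1+6p_2\le(1+12p_2)(1-p_1)^4$. On outcomes where it is active in exactly one copy, with a specified time and digit, the ratio of the two laws is at most $(1-p_1)^{-3}$. When there are at most $\tau^2$ active slots, the product of these ratios over the nonspecial free slots is at most $2$. Summing over the special free slots and their data, and over the times of the slots in $J$, we obtain
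\begin{equation}\label{eq:psi}
\Psi(x)\le\tau^{-80}+2\int\prod_{i=1}^4\Pb(A^{\pi_i}\mid X_s^{(k)}=x)\,d\mu(\pi_1,\dots,\pi_4).
\end{equation}
Here each $\pi_i$ prescribes at most $|J|+160$ slots, with at most $160$ times in $I$. We let the special free slots range over all slots outside $J$, which only adds nonnegative terms. The measure $\mu$ is then independent of $x$, and it has mass at most $(1+6p_2)^M\le2$.

The product in \eqref{eq:psi} is at most the mean of the fourth powers of its factors. Each factor is $\bar G$ for $G=\Pb(A^{\pi_i}\mid X^{(k)}_{s+\tau})$, and the induction hypothesis applies to $G$. Use Lemma \ref{lem:norm}(iv) with $\gamma=t\tau^{-1/4}$. Since $d\le c_kt-(|J|+160)-2\gamma$, we get
\[ \|\bar G^4\|_{s,d}\le\big(\tau^{-40}+4e^{-\sqrt\tau/16}\big)^2\le4\tau^{-80}. \]
Hence $\|\Psi\|_{s,d}\le17\tau^{-80}$. As $17\cdot100^4\,\tau^{-68}\le T^{-20}$, the induction is completed by \eqref{eq:four}.
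\end{proof}

If $k>k(t)$, the perturbation from level $k$ to level $k+1$ takes place entirely on one side of the window at $t$. So $A_{k+1,t}=A_{k,t}$ and $B_{k+1,t}=B_{k,t}$ almost surely. Let $E$ be either of the events $E_i=\{|X_{t_i}|=t_i\}$, and note that $\Pb(E_i)\asymp t_i^{-1/2}$. By \eqref{eq:cover} and Markov's inequality,
\begin{equation}\label{eq:total}
\Pb(F\mid E)\le\sum_t100\tau_{k(t)}^3\,\Pb(A_{k(t),t}\mid E)+\sum_t\Big(\prod_{k\le k(t)}100\tau_k^3\Big)\Pb(B_{0,t}\mid E).
\end{equation}
Given the history up to a time $t'\le t_1/2$, the number of further arrivals up to time $t_1$ is binomial, and $E_1$ has probability $O(t_1^{-1/2})$. Conditioning such an early event on $E_1$ therefore costs only a constant factor.

Since $\Pb(B_{0,t})\ll t^{-9}$, it follows that $\Pb(B_{0,t}\mid E)\ll t^{-8}$ in all cases. The product in \eqref{eq:total} is at most $R_{k(t)}\le t^3$. So the second sum is $O(t_0^{-4})$.

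For the first sum, write $k=k(t)$, $A=A_{k,t}$, and $s=t-2\tau_k\ge t_0$. We claim that
\begin{equation}\label{eq:cond}
\Pb(A\mid E)\ll R_k\tau_k^{-20}.
\end{equation}
We use Lemma \ref{lem:rare} with $J$ empty. For $E_0$, majorize $1_{E_0}$ by the square given by Lemma \ref{lem:norm}(v) with $\kappa=c/2$, and apply part (i) of that lemma.

For $E_1$, the bound $\Pb(A)\le\tau_k^{-20}$ suffices if $R_k\ge\sqrt{t_1}/100$ or if $t+2\tau_k\le t_1/2$. In the remaining case $t_1-s\le3R_k$. Given $E_1$, we then have $t_1-20R_k\le|X_s^{(k)}|\le t_1$, except with probability at most $2^{-20R_k}$. Each $n$ in this range has $|n-s|\le\sqrt s$, so Lemma \ref{lem:norm}(v) gives
\[ \Pb(A\text{ and }|X_s^{(k)}|=n)\ll\tau_k^{-20}t_1^{-1/2}. \]
Summing over $n$ proves \eqref{eq:cond}.

There are at most $4R_k$ values of $t$ with $k(t)=k$. The first sum in \eqref{eq:total} is thus
\[ \ll\sum_k\tau_k^{6+3+6-20}\ll\tau_0^{-5}. \]
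The implied constants do not depend on $\ell$. Taking $\ell$ large proves Proposition \ref{prop:path}.

\subsection{Counting the primes}

Fix $\varepsilon>0$, let $K_*$ and $t_*$ be integers as in Proposition \ref{prop:path}, and take $K\ge\max(K_*,4t_*/\varepsilon,200)$. Put $k=100$. The constant $C_k$ of Lemma \ref{lem:sieve} does not depend on $\varepsilon$.

We first look backwards. Let $\Gg$ be the smallest $K$-closed set containing the empty word. Take $t_0=t_*$ and $t_1=n$, and condition on $|X_n|=n$. The word of $X_n$ is then uniform. By Markov's inequality, $\dist(X_{t_0})\le|X_{t_0}|\le K/4$ with probability at least $1-\varepsilon$. Proposition \ref{prop:path} shows that at most a proportion $2\varepsilon$ of the words of length $n$ have $\dist>K/2$. If a prime word of length $n+k$ is not in $\Gg$, then every word formed from it by deleting $k$ digits has $\dist>K/2$. So by Lemma \ref{lem:sieve}, as $n\to\infty$,
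\[ \E_{\Omega_{n+k}}[f\,1_{\notin\Gg}]\le\E_{\Omega_n}[D^kf\cdot1_{\dist>K/2}]\le2C_k\varepsilon+o(1). \]

We next look forwards. Call a word \emph{$K$-extendable} if it begins an infinite sequence of words in which every later term is prime and each step inserts between $1$ and $K$ digits. Let $\mathcal Z$ be the set of words of length $n$ that are not $K$-extendable. By K\"onig's lemma, the smallest $K$-closed set containing $\mathcal Z$ is finite. Apply Proposition \ref{prop:path} to that set with $t_0=n$ and $i=0$, and let $t_1\to\infty$. We find that $\mathcal Z$ has density at most $\varepsilon$. If a word of length $n-k$ is not $(K+k)$-extendable, then every word formed from it by inserting $k$ digits lies in $\mathcal Z$. Hence
\[ \E_{\Omega_{n-k}}[f\,1_{\text{not $(K+k)$-extendable}}]\le\E_{\Omega_n}[U^kf\cdot1_{\mathcal Z}]\le C_k\varepsilon+o(1). \]

On words of length $n$ we have $\E f\to1$, and $f\asymp n$ on the prime words. So for each large length, all but a proportion $O(\varepsilon)$ of the prime words are both reachable from the empty word and $(K+k)$-extendable. For each such $w$, the prime $[w]$ lies on a $(K+k)$-chain. Rescaling $\varepsilon$, and taking the largest $K$ over the pairs $(a,a')$, proves Theorem \ref{thm:main}. \qed

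\end{document}
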